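# A short proof that simple random walk has three favorite sites infinitely often

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding and Shen proved that simple random walk on $\mathbb Z$ almost surely has exactly three most visited sites at infinitely many times. We give a short, self-contained proof. Let the edges race to be crossed $k$ times towards the origin. We bound the probability of a triple tie at a given edge from below using the probability that this edge wins the race, and from above using the probability that it finishes in the first four. Neither of these probabilities has to be estimated, because their sums over all edges are $1$ and $4$.

## 1. Introduction

Let $(S_t)_{t\ge0}$ be simple symmetric random walk on $\mathbb Z$ with $S_0=0$. Its local times and its set of favorite sites are

$$L_t(y)=\#\{0<s\le t:S_s=y\},\qquad \mathcal K(t)=\{y: L_t(y)=\max_z L_t(z)\}.$$

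**Theorem.** *Almost surely, $\mathcal K(t)=\{S_t,S_t+1,S_t+2\}$ for infinitely many $t$. In particular, there are exactly three favorite sites infinitely often.*

**Previous work.** Erdős and Révész [3] conjectured that eventually there are at most two favorite sites. Tóth [8], following work of Tóth and Werner [9] on edges, proved that eventually there are at most three. Ding and Shen [2] disproved the conjecture by showing that three favorite sites occur infinitely often. To my knowledge, theirs is the only earlier proof. Hao, Hu, Ma and Song [4] adapted it to favorite edges.

**What is new.** The contribution of this note is the proof, which replaces each of the three parts of [2].

1. The first moment bound in [2] uses a three-piece Ray–Knight representation with immigration, an overshoot estimate from [8], and optional stopping for four martingales. Here it is a direct comparison with the winner of the race (Lemma 2). The factors that are hard to estimate appear on both sides and are never computed.
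2. The second moment bound in [2] has separate arguments for distant and for overlapping pairs of ties. Here one conditional estimate (Lemma 3) holds for every past and every location, and we apply it at the first tie.
3. The zero–one law in [2] rests on the Bass–Griffin theorem [1] that the favorite sites are transient. Here it follows at once by permuting excursions.

Beyond the Markov property and recurrence of the walk, we use only Stirling's formula, Fourier inversion, and the Hewitt–Savage law [6]. The last says that an event determined by an i.i.d. sequence, and invariant under permutations of finitely many terms, has probability $0$ or $1$.

**Borrowed ideas.** Stopping at inverse edge local times comes from [8, 9]. Lemma 1 is the simplest part of Knight's description of edge local times [7], and we include its proof. Looking for three *consecutive* favorites, and gaining a factor from the freedom in two edge counts, are ideas of [2]. Conditioning on the path with short excursions erased is used for the planar walk by Hao, Li, Okada and Zheng [5].

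Throughout, $c,c_0,c_1,c_2,C$ are positive absolute constants, and $\mathcal F_t=\sigma(S_0,\dots,S_t)$.

## 2. The race and the ties

Call $\{y-1,y\}$ *edge $y$*. Let $D_t(y)$ be the number of steps up to time $t$ that cross edge $y$ towards the origin. For $y\geq1$ these are the steps $y\to y-1$. For $k\ge1$ put

$$T(x,k)=\min\{t:D_t(x)=k\},\qquad R(x,k)=\#\{y:D_{T(x,k)}(y)\ge k\}.$$

The times $T(x,k)$ are finite by recurrence. They are distinct, since a step raises at most one count. Thus $R(x,k)$ is the rank of edge $x$ in the race to reach count $k$, and each rank is held by exactly one edge. The reflection $S\mapsto -S$ exchanges the edges $x\ge1$ with the edges $x\le0$. Hence, for every $k$,

$$\sum_{x\ge1}\mathbb P(R(x,k)=1)=\frac12,\qquad \sum_{x\ge1}\mathbf 1_{\{R(x,k)\le4\}}\le4. \tag{1}$$

From now on $x\ge1$, and we write $T=T(x,k)$ when $x$ and $k$ are fixed. Define the *tie* $A(x,k)$ to be the event that

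$$\big(D_T(x),D_T(x+1),D_T(x+2),D_T(x+3)\big)=(k,b,k,b)\quad\text{for some } b>k, \tag{2}$$

and

$$D_T(y)<k\quad\text{for all } y\notin\{x,x+1,x+2,x+3\}. \tag{3}$$

A tie produces three favorite sites. Indeed, $S_T=x-1\ge0$, so by time $T$ edge $y$ has been crossed $D_T(y)$ times leftwards and $D_T(y)+\mathbf 1_{\{0<y<x\}}$ times rightwards. Counting arrivals at site $y$ gives

$$L_T(y)=D_T(y)+D_T(y+1)+\mathbf 1_{\{0<y<x\}}.$$

On $A(x,k)$ this equals $k+b$ for $y=x,x+1,x+2$. It is at most $k+b-1$ for $y=x+3$, and at most $2k<k+b$ for all other $y$. Undoing the last step, $x\to x-1$, only lowers the local time of $x-1$. Therefore

$$\text{on } A(x,k),\qquad S_{T-1}=x\quad\text{and}\quad \mathcal K(T-1)=\{x,x+1,x+2\}. \tag{4}$$

## 3. A lower bound

**Lemma 1.** *The sequence $Y_i=D_T(x+i)$, $i\ge0$, is a Galton–Watson process with $Y_0=k$ and offspring law $(2^{-j-1})_{j\ge0}$. It is independent of $(D_T(y))_{y<x}$.*

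*Proof.* Generate the walk by placing at each site an independent sequence of fair left/right instructions, used in order at successive visits.

Let $y\ge x$. At times $0$ and $T$ the walk is to the left of $y$. So by time $T$ it has made equally many steps $y\to y+1$ and $y+1\to y$, and its last step out of $y$, if any, was to the left. Hence $D_T(y+1)$ is the number of "rights" before the $D_T(y)$-th "left" at site $y$, and is $0$ if $D_T(y)=0$. This is the stated Galton–Watson recursion, and it uses only instructions at sites $\ge x$.

The counts $D_T(y)$, $y<x$, do not change if the excursions from $x$ to the right are erased. So they depend only on instructions at sites $<x$. ∎

For $i\ge1$, the transition probabilities of $Y$ are

$$p(i,j)=\binom{i+j-1}{j}2^{-i-j}=\frac{i}{i+j}\,\mathbb P(S_{i+j}=i-j).$$

By Stirling's formula,

$$p(i,j)\ge \frac{c_0}{\sqrt k}\qquad\text{if } k\ge4 \text{ and } |i-k|,\,|j-k|\le\sqrt k, \tag{5}$$

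since in this range $i\ge k/2$, $\ k\le i+j\le3k$, and $|i-j|\le2\sqrt{i+j}$.

**Lemma 2.** *For $x\ge1$ and $k\ge4$,*

$$\mathbb P(A(x,k))\ge\frac ck\,\mathbb P(R(x,k)=1).$$

*Proof.* Let $w=\mathbb P(D_T(y)<k\text{ for all }y<x)$. Let $g(r)$ be the probability that the Galton–Watson process with $r$ ancestors has fewer than $k$ individuals in every generation $i\ge1$. Adding ancestors only adds descendants, so $g$ is nonincreasing. By Lemma 1,

$$\mathbb P(R(x,k)=1)=w\,g(k),$$

$$\mathbb P(A(x,k))=w\sum_{b>k}\ \sum_{0\le r<k}p(k,b)\,p(b,k)\,p(k,b)\,p(b,r)\,g(r).$$

Keep only the $\lfloor\sqrt k\rfloor^2\ge k/4$ terms in which $b$ and $r$ are within $\sqrt k$ of $k$. By (5) and monotonicity, each is at least $c_0^4k^{-2}g(k)$. This proves the lemma with $c=c_0^4/4$. ∎

## 4. An upper bound, given any past

**Lemma 3.** *For $x,k\ge1$ and $t\ge0$, on the event $\{D_t(x)<k\}$,*

$$\mathbb P(A(x,k)\mid\mathcal F_t)\le\frac{C}{k-D_t(x)}\;\mathbb P(R(x,k)\le4\mid\mathcal F_t).$$

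*Proof.* Fix the path up to time $t$, and put $m=k-D_t(x)\geq 1$. Let $\sigma$ be the first time $s\ge t$ with $S_s=x$. Then $D_\sigma(x)=D_t(x)$, and after $\sigma$ the walk is a sequence of i.i.d. excursions from $x$.

Call an excursion *short* if it stays in $\{x,x+1,x+2\}$, and *long* otherwise. In particular, all excursions to the left are long. Let $\mathcal G$ be the $\sigma$-field generated by the path up to $\sigma$ and the sequence of long excursions. Each long excursion is preceded by a maximal run of short ones, possibly empty. Because the excursions are i.i.d., these runs are i.i.d. and independent of $\mathcal G$.

Short excursions cross only edges $x+1$ and $x+2$. Let $W_i\in\mathbb Z^2$ be the contribution of the $i$-th run to the counts of these two edges. Its law does not depend on $x$, $k$ or $t$, and gives positive mass to $(0,0)$, $(1,0)$ and $(1,1)$. This yields the usual bound for a planar random walk:

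$$\sup_z\mathbb P(W_1+\dots+W_n=z)\le C/n\qquad(n\ge1). \tag{6}$$

Indeed, $W_1-W_2$ takes each of the values $(1,0)$ and $(0,1)$ with positive probability. So on $[-\pi,\pi]^2$ the characteristic function $\varphi$ of $W_1$ satisfies

$$1-|\varphi(\theta)|^2=\mathbb E\big[1-\cos(\theta\cdot(W_1-W_2))\big]\ge c_1(2-\cos\theta_1-\cos\theta_2)\ge c_2|\theta|^2.$$

By Fourier inversion, the left side of (6) is at most $\int_{\mathbb R^2} e^{-c_2n|\theta|^2/2}\,d\theta= C/n$.

The step ending at time $T$ is the first step of the $m$-th excursion to the left. Say this is the $M$-th long excursion. Then $M\ge m$, and $M$ is $\mathcal G$-measurable. So are all the counts $D_T(y)$ with $y\ne x+1,x+2$. The two remaining counts are

$$\big(D_T(x+1),D_T(x+2)\big)=Z+W_1+\dots+W_M,$$

where $Z$ is $\mathcal G$-measurable.

Let $B$ be the event (3). Then $B\in\mathcal G$ and $B\subset\{R(x,k)\le4\}$. Condition (2) forces the pair above to equal the $\mathcal G$-measurable vector $(D_T(x+3),k)$. By (6),

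$$\mathbb P(A(x,k)\mid\mathcal G)\le\frac CM\,\mathbf 1_B\le\frac Cm\,\mathbf 1_{\{R(x,k)\le4\}}.$$

Taking expectations given $\mathcal F_t$ finishes the proof. ∎

## 5. Proof of the theorem

Fix $K\ge4$. Let $N$ be the number of pairs $(x,k)$ with $x\ge1$ and $K\le k\le K^2$ for which $A(x,k)$ occurs. By Lemma 2 and (1),

$$\mathbb EN\ge\frac c2\sum_{k=K}^{K^2}\frac1k\ge\frac c2\log K. \tag{7}$$

Let $\tau$ be the earliest of the times $T(x,k)$ of these ties, with $\tau=\infty$ if $N=0$. It is a stopping time, since $A(x,k)$ is determined by the path up to $T(x,k)$.

Fix a path up to time $t$ on which $\tau=t$, and let $A(x_0,k_0)$ be the tie occurring at that time. Every other pair counted by $N$ has $T(x,k)>t$, that is, $k>D_t(x)$. By Lemma 3,

$$\mathbb E[N\mid\mathcal F_t]\le1+C\sum_{x\ge1}\ \sum_{D_t(x)<k\le K^2}\frac{\mathbb P(R(x,k)\le4\mid\mathcal F_t)}{k-D_t(x)}.$$

Put $H=\sum_{j=1}^{K^2}1/j\le3\log K$. The two edges $x=x_0+1$ and $x=x_0+3$ contribute at most $H$ each to the double sum. Every other edge has $D_t(x)\le k_0$, and for these edges we sum over $x$ first.

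- If $k\le k_0$, the terms vanish, because the four edges $x_0,\dots,x_0+3$ have reached count $k$ before $x$.
- If $k>k_0$, the denominators are at least $k-k_0$, and the numerators sum to at most $4$ by (1).

So the double sum is at most $2H+4H$. Averaging over the path up to $\tau$ gives

$$\mathbb EN\le(1+18C\log K)\,\mathbb P(N>0).$$

Comparing with (7), we get $\mathbb P(N>0)\ge\delta$ for some $\delta>0$ independent of $K$.

The events $\bigcup_{k\ge K}\bigcup_{x\ge1}A(x,k)$ therefore have probability at least $\delta$, and they decrease in $K$. So with probability at least $\delta$, ties occur with arbitrarily large $k$. Since $T(x,k)\ge k$, it follows from (4) that the event

$$E=\big\{\mathcal K(t)=\{S_t,S_t+1,S_t+2\}\text{ for infinitely many }t\big\}$$

has probability at least $\delta$.

Finally, the walk is the concatenation of its i.i.d. excursions from $0$. Permuting the first $n$ of them changes neither $S_t$ nor $L_t(\cdot)$ at any time $t$ after the $n$-th excursion ends. So $E$ is invariant under finite permutations of the excursions, and the Hewitt–Savage law gives $\mathbb P(E)=1$. ∎

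**Remark (favorite edges).** The same proof gives the main theorem of [4]: almost surely there are exactly three most crossed edges infinitely often. Replace the pattern in (2) by $(k,b,b,b)$ with $b>k$. By time $T$, edge $y$ has been crossed $2D_T(y)+\mathbf 1_{\{0<y<x\}}$ times, so the favorite edges are then exactly $x+1,x+2,x+3$. In Lemma 2 the product becomes $p(k,b)p(b,b)^2p(b,r)$. In Lemma 3 the target vector becomes $(D_T(x+3),D_T(x+3))$. In Section 5 there are three exceptional edges instead of two, so the double sum is at most $7H$. The zero–one argument applies equally to crossing numbers.
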